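\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}

\newcommand{\z}{{\bf Z}}
\newcommand{\qp}{{\bf Q}_p}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\cs}{^{\times}}
\newcommand{\cx}[1]{^{\times{#1}}}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem*{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Conductors of Kummer Extensions from Two Congruences for Units}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Let $p$ be an odd prime, and let $F$ be the field of $p^n$th roots of
  unity over a finite unramified extension $E$ of $\qp$.  Sharifi found the
  conductors of the Kummer extensions of $F$ defined by a class in
  $F\cs/F\cx{p^n}$ on which $\Gal(F/E)$ acts by the $r$th power of the
  cyclotomic character.  We give a short proof of his main theorem, which
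  concerns $r \not\equiv 0,1 \bmod p-1$.  The Galois module structure of
  $F\cs$ is not needed: two congruences for units show that each conductor
  in the Kummer tower is $p$ times the preceding one.
\end{abstract}

\section{Introduction}

This note concerns the ramification of cyclic Kummer extensions of a local
cyclotomic field that remain Galois over an unramified base.  Fix an odd
prime $p$, a finite unramified extension $E$ of $\qp$ and a primitive
$p^n$th root of unity $\zeta$, with $n \ge 1$.  Put $F = E(\zeta)$, and let
\[
  \chi \colon \Gal(F/E) \overset{\sim}{\longrightarrow} (\z/p^n\z)\cs
\]
be the cyclotomic character.  The extensions in question are generated by
roots of elements of the groups
\[
  F^r = \{ x \in F\cs \mid \sigma(x) \equiv x^{\chi(\sigma)^r}
  \bmod F\cx{p^n} \text{ for all } \sigma \in \Gal(F/E) \},
\]
where $r \in \z$.  For $1 \le m \le n$, write $f_m(x)$ for the exponent of
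the conductor of $F(x^{1/p^m})/F$.  In Section \ref{cond} we prove the main
theorem of \cite{det}.

\begin{main}[Sharifi]
  Suppose that $r \not\equiv 0,1 \bmod p-1$, and define $t$ by
  $1 \le t \le p-1$ and $t \equiv 2-r \bmod p-1$.  If $x \in F^r$ is not a
  $p$th power in $F$, then $f_m(x) = p^{m-1}t$ for $1 \le m \le n$.
\end{main}

The two excluded classes of $r$ obey different formulas, and we do not
treat them.  They are the subject of \cite[Sections 5 and 6]{det}; roots of
elements of $E$ had been studied earlier in \cite{cm} and \cite{nrs}.

The proof in \cite{det} starts from Greither's presentation \cite{greither}
of the pro-$p$ completion of $F\cs$ as a Galois module, which rests on
Coleman theory.  It identifies eigenspaces of unit groups with ideals in a
group ring, finds generators of certain of these ideals by comparing
indices, and evaluates the norm residue symbol on the generators.  Sharifi
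later obtained both the presentation and generators for all the unit groups
without Coleman theory \cite{units}.  That approach tracks the iterates of
$\gamma-1$ in the field of norms, where $\gamma(\zeta) = \zeta^{1+p}$,
constructs the generators recursively, and then descends to $F$.

We work in $F$ itself and use neither a presentation nor module generators.
Let $U_i$ be the $i$th group in the unit filtration of $F$.  If
$g = f_{m-1}(x)$, then the $p^m$th norm residue symbol of $x$ vanishes on
$U_g^{\,p}$ and on $U_g^{\gamma-1}$.  Two congruences, each involving one
application of $\gamma-1$, exhibit enough leading terms in the product of
these groups to force $f_m(x) = pg$.

Several ingredients come from earlier work.  The first congruence,
Proposition \ref{key}a, is essentially \cite[Lemma 2.4]{det}, and Section
\ref{symbol} reproves what we need of \cite[Corollary 3.2 and Lemma
3.3]{det}.  The closest precedent for the second congruence, Proposition
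\ref{key}b, is \cite[Lemma 3.2.1b]{units}.  There the same cancellation
between a $p$th power and a $(\gamma-1)$th power is deduced, in eigenspaces
for the field of norms, from the analysis of the iterates of $\gamma-1$.
Here it is read off from one explicit unit.  The choice of that unit is
suggested by the familiar way of inverting $\gamma-1$ on the kernel of
$\psi$ in the theory of $(\varphi,\Gamma)$-modules \cite{cc}.  What this
note adds is that direct computation and the induction on conductors which
replaces the module theory.  We assume only standard facts about local
fields and the norm residue symbol.

\section{Congruences in the unit filtration} \label{congr}

The extension $F/E$ is totally ramified of degree $e = p^{n-1}(p-1)$, with
prime element $\lambda = 1-\zeta$, and $p$ is a unit multiple of
$\lambda^e$.  We have $U_0 = \oo_F\cs$ and $U_i = 1+\lambda^i\oo_F$ for
$i \ge 1$.  For such $i$, every class in $U_i/U_{i+1}$ contains an element
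$1+a\lambda^i$ with $a \in \oo_E$.

Let $\gamma \in \Gal(F/E)$ satisfy $\chi(\gamma) = 1+p$.  We write
$U_i^{\,p}$ and $U_i^{\gamma-1}$ for the images of $U_i$ under
$u \mapsto u^p$ and $u \mapsto u^{\gamma-1} = \gamma(u)/u$.  First we recall
the effect of taking $p$th powers.

\begin{lemma} \label{powers}
  We have $U_k^{\,p} \subseteq U_{pk}$ for $1 \le k \le p^{n-1}$, and
  $U_{p^{n-1}+1}^{\,p} = U_{p^n+1}$.
\end{lemma}

\begin{proof}
  For $a \in \oo_F$, the binomial theorem gives
  \begin{equation} \label{binom}
    (1+a\lambda^k)^p \equiv 1+a^p\lambda^{pk} \bmod \lambda^{e+k},
    \qquad e+k = pk+(p-1)(p^{n-1}-k),
  \end{equation}
  whence the first assertion.  The second holds because the logarithm maps
  $U_k$ isomorphically onto $\lambda^k\oo_F$ for every
  $k > e/(p-1) = p^{n-1}$ \cite[II.5.5]{neukirch}.
\end{proof}

\begin{proposition} \label{key}
  Let $f$ be an integer with $p < f < p^n$.
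  \begin{enumerate}
    \item[a.] If $p \nmid f$, then
      $U_{f-1} \subseteq U_{f-p}^{\gamma-1}\,U_f$.
    \item[b.] If $f = p(k+1)$ with $k \ge 2$, then
      $U_{f-1} \subseteq U_k^{\,p}\,U_k^{\gamma-1}\,U_f$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  The hypothesis forces $n \ge 2$, so $\lambda^{2p}$ divides $p$.  Hence,
  for $j \ge 1$,
  \begin{equation} \label{zeta}
    \gamma(\zeta^j) = \zeta^j(1-\lambda)^{pj}
    \equiv \zeta^j - j\zeta^j\lambda^p \bmod \lambda^{2p}.
  \end{equation}
  The case $j=1$ shows that $\eta = \gamma(\lambda)/\lambda$ satisfies
  $\eta \equiv 1+\lambda^{p-1} \bmod \lambda^p$.  Let $a \in \oo_E$.

  For part a, put $i = f-p$.  Then
  \[
    (1+a\lambda^i)^{\gamma-1}
    = 1+\frac{a\lambda^i(\eta^i-1)}{1+a\lambda^i}
    \equiv 1+ia\lambda^{f-1} \bmod \lambda^f.
  \]
  Since $p \nmid i$, these elements represent all of $U_{f-1}/U_f$.

  For part b, consider the truncated logarithm
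  \[
    L = \sum_{j=1}^{p-1} \frac{\zeta^j}{j} \in \oo_F.
  \]
  By \eqref{zeta} and the identity $1+X+\cdots+X^{p-1} = (1-X)^{p-1}$ in
  ${\bf F}_p[X]$,
  \begin{equation} \label{log}
    \gamma(L)-L \equiv -\lambda^p\sum_{j=1}^{p-1}\zeta^j
    \equiv \lambda^p-\lambda^{2p-1} \bmod \lambda^{2p}.
  \end{equation}
  Set
  \[
    z = 1+a\lambda^k, \qquad u = 1+a^pL\lambda^{p(k-1)}.
  \]
  As $k \ge 2$, both lie in $U_k$, and $u \in U_p$.  Lemma \ref{powers}
  gives $\eta^p \in U_{p(p-1)} \subseteq U_{2p}$.  Since $f = p(k-1)+2p$,
  it follows from \eqref{log} that
  \[
    u^{\gamma-1}
    = 1+\frac{a^p\lambda^{p(k-1)}\bigl(\eta^{p(k-1)}\gamma(L)-L\bigr)}{u}
    \equiv 1+a^p\lambda^{pk}-a^p\lambda^{f-1} \bmod \lambda^f.
  \]
  Next, $f < p^n$ means that $p^{n-1}-k \ge 2$.  So $e+k \ge f$ in
  \eqref{binom}, and $z^p \equiv 1+a^p\lambda^{pk} \bmod \lambda^f$.
  Dividing, we obtain
  \[
    z^p/u^{\gamma-1} \equiv 1+a^p\lambda^{f-1} \bmod \lambda^f.
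  \]
  The residue field is perfect, so these elements represent all of
  $U_{f-1}/U_f$.
\end{proof}

\section{The norm residue symbol on $F^r$} \label{symbol}

For $1 \le m \le n$, let
$(\,\cdot\,,\,\cdot\,)_m \colon F\cs \times F\cs \to \mu_{p^m}$ be the
$p^m$th norm residue symbol of $F$, and put $(\,\cdot\,,\,\cdot\,)_0 = 1$.
The symbol is bimultiplicative and has the following standard properties
(see \cite[IV.5]{fv} and \cite[XIV.2, XV.2]{serre}).
\begin{enumerate}
  \item[(i)] The character $(a,\,\cdot\,)_m$ is trivial if and only if
    $a \in F\cx{p^m}$.
  \item[(ii)] We have $(a,b)_m^p = (a,b)_{m-1}$.
  \item[(iii)] We have $(\sigma a,\sigma b)_m = \sigma((a,b)_m)$ for
    $\sigma \in \Gal(F/E)$.
  \item[(iv)] The conductor $f_m(a)$ is the least $f \ge 0$ with
    $(a,U_f)_m = 1$.
\end{enumerate}

For the rest of the paper, let $r$, $t$ and $x$ be as in the theorem of the
introduction.  The hypothesis on $r$ says that $3 \le t \le p-1$.  Put
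$\theta_m = (x,\,\cdot\,)_m$.  For $\sigma \in \Gal(F/E)$ and $y \in F\cs$,
property (iii) and the definition of $F^r$ give
\begin{equation} \label{equiv}
  \theta_m(\sigma y) = \sigma\bigl((\sigma^{-1}x,y)_m\bigr)
  = \theta_m(y)^{\chi(\sigma)^{1-r}}.
\end{equation}
We draw two consequences, valid for $1 \le m \le n$.

\begin{lemma} \label{kill}
  If $\theta_{m-1}$ is trivial on $U_g$, then $\theta_m$ is trivial on
  $U_g^{\,p}\,U_g^{\gamma-1}$.
\end{lemma}

\begin{proof}
  For $y \in U_g$, we have $\theta_m(y)^p = \theta_{m-1}(y) = 1$.  As
  $\chi(\gamma) \equiv 1 \bmod p$, equation \eqref{equiv} then gives
  $\theta_m(\gamma y) = \theta_m(y)$.
\end{proof}

\begin{lemma} \label{class}
  We have $f_m(x) \ge 2$ and $f_m(x) \equiv t \bmod p-1$.  In particular,
  $f_m(x) \not\equiv 1,2 \bmod p-1$.
\end{lemma}

\begin{proof}
  Put $f = f_m(x)$, and choose $\sigma$ such that $c = \chi(\sigma)$ is a
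  primitive root modulo $p$.  Suppose that $f \le 1$.  Then $\theta_m$ is
  trivial on $U_0$, because $[U_0:U_1]$ is prime to $p$.  For every
  $y \in F\cs$, the quotient $\sigma(y)/y$ lies in $U_0$, so
  $\theta_m(y)^{c^{1-r}-1} = 1$ by \eqref{equiv}.  This exponent is prime to
  $p$, since $r \not\equiv 1 \bmod p-1$.  Thus $\theta_m$ is trivial,
  contrary to (i).

  Hence $f \ge 2$, and $\theta_m$ induces a nontrivial character of
  $U_{f-1}/U_f$, a group of exponent $p$.  Since
  $\sigma(\lambda) \equiv c\lambda \bmod \lambda^2$, the automorphism
  $\sigma$ raises each element of this group to the power $c^{f-1}$.
  Comparison with \eqref{equiv} yields $c^{f-1} \equiv c^{1-r} \bmod p$,
  that is, $f \equiv 2-r \bmod p-1$.
\end{proof}

\section{The conductors} \label{cond}

We can now pass from each conductor to the next.

\begin{theorem}
  Let $r \not\equiv 0,1 \bmod p-1$, let $1 \le t \le p-1$ satisfy
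  $t \equiv 2-r \bmod p-1$, and let $x \in F^r \setminus F\cx{p}$.  Then
  $f_m(x) = p^{m-1}t$ for $1 \le m \le n$.
\end{theorem}

\begin{proof}
  We use induction on $m$.  Put $f = f_m(x)$.  Let $g = 1$ if $m = 1$, and
  let $g = f_{m-1}(x) = p^{m-2}t$ if $m \ge 2$.  In both cases
  $g \le p^{n-1}$ and $\theta_{m-1}$ is trivial on $U_g$.  By Lemma
  \ref{kill}, the character $\theta_m$ is trivial on
  $U_g^{\,p}\,U_g^{\gamma-1}\,U_f$.  It is nontrivial on $U_{f-1}$, so
  \begin{equation} \label{not}
    U_{f-1} \not\subseteq U_g^{\,p}\,U_g^{\gamma-1}\,U_f.
  \end{equation}
  Lemma \ref{powers} gives $U_{p^n+1} \subseteq U_g^{\,p}$, and therefore
  $f \le p^n+1$.  Lemma \ref{class} excludes the values $p^n$ and $p^n+1$,
  so $f < p^n$.

  We claim that
  \begin{equation} \label{claim}
    \text{if } f \ge g+p, \text{ then } p \mid f \text{ and } f \le pg.
  \end{equation}
  Indeed, if $f-p \ge g$, then \eqref{not} and Proposition \ref{key}a show
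  that $p \mid f$.  Write $f = p(k+1)$.  Lemma \ref{class} excludes the
  values $p$ and $2p$, so $k \ge 2$.  Now \eqref{not} and Proposition
  \ref{key}b show that $k < g$, as claimed.

  If $m = 1$, then $g = 1$, and \eqref{claim} rules out $f \ge p+1$.  By
  Lemma \ref{class}, $f$ is one of $t, t+p-1, \ldots$, and since $t \ge 3$,
  we must have $f = t$.

  If $m \ge 2$, choose $y \in U_{g-1}$ with $\theta_{m-1}(y) \ne 1$.  Then
  $\theta_m(y^p) \ne 1$ by (ii), and $y^p \in U_{p(g-1)}$ by Lemma
  \ref{powers}.  Hence
  \[
    f > p(g-1) \ge g+p,
  \]
  where the second inequality holds because $g \ge 3$ and $p \ge 3$.  By
  \eqref{claim}, $f$ is a multiple of $p$ with $p(g-1) < f \le pg$.
  Therefore $f = pg = p^{m-1}t$.
\end{proof}

\end{document}
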